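\documentclass{amsart}
\usepackage{amssymb,geometry,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\title[Decay rates for a Timoshenko system]{A short proof of the decay rates for a Timoshenko system with one fractional boundary damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the polynomial stability theorem of Akil, Chitour, Ghader and Wehbe for a Timoshenko beam with a single boundary damping of fractional order $\alpha$. We test the resolvent equation against the two standing waves of the undamped beam. The resulting identity bounds the resolvent both from above and from below, and no eigenvalue of the damped system has to be located. For equal propagation speeds, we recover both energy decay rates and their optimality. For different speeds, the same bounds give a necessary and sufficient condition for the rate $t^{-2/(5-\alpha)}$, which had been asserted for almost every ratio of the speeds. This rate holds for rational ratios. For almost every ratio it fails, but holds after a logarithmic correction.\\[0.1in]
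\noindent Keywords. Timoshenko system, Fractional boundary damping, Polynomial stability, Resolvent estimate, Diophantine approximation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent Our subject is the long-time behavior of the Timoshenko equations
\begin{equation}\label{sys}
\begin{array}{ll}
\rho_1u_{tt}-k_1(u_x+y)_x=0,&(x,t)\in(0,1)\times\R_+,\\[4pt]
\rho_2y_{tt}-k_2y_{xx}+k_1(u_x+y)=0,&(x,t)\in(0,1)\times\R_+,
\end{array}
\end{equation}
under the boundary conditions
\begin{equation}\label{bc}
u(0,t)=y_x(0,t)=y_x(1,t)=0,\qquad
k_1\big(u_x(1,t)+y(1,t)\big)+\gamma\,\partial_t^{\alpha,\eta}u(1,t)=0 .
\end{equation}
The constants $\rho_1,\rho_2,k_1,k_2,\gamma,\eta$ are positive, $\alpha\in(0,1)$, and
\[
\partial_t^{\alpha,\eta}h(t)=\frac1{\Gamma(1-\alpha)}\int_0^t(t-s)^{-\alpha}e^{-\eta(t-s)}h'(s)\,ds .
\]
Only the displacement $u$ is damped, so the rotation $y$ loses energy through the coupling alone. We write
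\[
a=\sqrt{\frac{k_1}{\rho_1}},\qquad b=\sqrt{\frac{k_2}{\rho_2}},\qquad c=\sqrt{\frac{k_1}{\rho_2}},
\]
so that $a$ and $b$ are the two propagation speeds.

Mbodje \cite{Mb} treated a single wave equation with a feedback of this kind by realizing the fractional derivative through a diffusion equation, and we use his augmented model. Bassam, Mercier, Nicaise and Wehbe \cite{BMNW} studied the Timoshenko system with one non-fractional boundary dissipation. Akil, Ghader and Wehbe \cite{AGW} considered two wave equations coupled by velocities with one fractional boundary damping, and the exponents below already appear in their work. In an abstract setting, Ammari, Hassine and Robbiano \cite{AHR} and Nicaise, Paunonen and Seifert \cite{NPS} deduced resolvent bounds for fractional or passive feedbacks from bounds for an auxiliary system with instantaneous damping. That auxiliary system still has to be estimated, and we do not use these results.

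System \eqref{sys}--\eqref{bc} was studied by Akil, Chitour, Ghader and Wehbe \cite{ACGW} under the condition
\begin{equation}\tag{$A_1$}\label{A1}
c^2\neq\frac{(b^2m_1^2-a^2m_2^2)(a^2m_1^2-b^2m_2^2)\,\pi^2}{(a^2+b^2)(m_1^2+m_2^2)},
\qquad\forall\,(m_1,m_2)\in\Z^2\setminus\{(0,0)\}.
\end{equation}
Their main stability result \cite[Theorems 2.18 and 2.19]{ACGW} states that the energy of smooth solutions is $O(t^{-\tau})$, where
\begin{equation}\label{rates}
\tau=\begin{cases}
\frac2{1-\alpha},&\text{if }a=b\text{ and }\sqrt{k_1/k_2}\notin\pi\N,\\[3pt]
\frac2{5-\alpha},&\text{if }a=b\text{ and }\sqrt{k_1/k_2}\in\pi\N,\\[3pt]
\frac2{5-\alpha},&\text{if }a\neq b,\text{ for almost every ratio }a/b,
\end{cases}
\end{equation}
and that the first two exponents are optimal. Their proof is the only one we know. For the decay, it argues by contradiction, computes the exponential of a $4\times4$ matrix and expands its entries at high frequency, separately for $a=b$ and $a\ne b$. For the optimality, it expands two branches of complex eigenvalues, in the second case up to a remainder $O(n^{-5})$.

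We replace both computations by one integration by parts, namely identity \eqref{test} below, which pairs the resolvent equation with a standing wave. Pairing with each of the two waves gives the upper bound for the resolvent. Pairing with one combination of them, found by the intermediate value theorem, gives the matching lower bound. The only asymptotic input is a two-term expansion of the roots of a biquadratic equation.

In this way we prove the first two lines of \eqref{rates}, with their optimality (Theorem \ref{equal}). \emph{The third line of \eqref{rates} is false as stated.} Our bounds determine exactly when this exponent holds for $a\neq b$. It holds if $a/b$ is rational and fails for almost every $a/b$. For almost every $a/b$ we prove it up to a power of $\ln t$ (Theorem \ref{different}). The controllability results of \cite{ACGW} are independent of \eqref{rates} and are not discussed here.

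We keep from \cite{ACGW} the frequency domain strategy, the trace estimates at the damped end (which we prove again in Lemma \ref{traces}), and the observation that the upper bound reduces to estimating the rotation at $x=1$. The first order variables that we use are standard, see for example \cite{IHK}. Lemma \ref{side} is the frequency form of the classical sidewise energy estimate. The density argument at the end of the paper is that of Cassels' lemma \cite{Ca}, see also \cite[Lemma 1]{BV}.

Subsection \ref{s-wp} sets up the semigroup, and Subsection \ref{s-strong} shows that its generator has no imaginary spectrum. Subsection \ref{s-waves} introduces the standing waves. The lower bound for the resolvent is proved in Subsection \ref{s-lack}. The upper bound and the two main theorems are in Subsection \ref{s-poly}.

\section{Stability of the fractionally damped Timoshenko system}

\noindent We write $P\lesssim Q$ if $P\le CQ$ with a constant $C$ that depends only on the coefficients of the system, and $P\asymp Q$ if $P\lesssim Q\lesssim P$. The norm $\|\cdot\|$ of a function is its $L^2$ norm, and $\langle\cdot,\cdot\rangle$ is the corresponding inner product.

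\subsection{First order augmented model and well-posedness}\label{s-wp}
Let $\mu(\xi)=|\xi|^{\alpha-1/2}$ and $\kappa=\sin(\alpha\pi)/\pi$. As in \cite{Mb}, we introduce a function $\omega(\xi,t)$, $\xi\in\R$, with
\[
\omega_t+(\xi^2+\eta)\omega=u_t(1,t)\mu(\xi),
\]
and replace $\partial_t^{\alpha,\eta}u(1,t)$ by $\kappa\int_\R\mu\omega\,d\xi$. The two expressions agree when $\omega(\cdot,0)=0$, because $\kappa\int_\R\mu^2e^{-\xi^2t}d\xi=t^{-\alpha}/\Gamma(1-\alpha)$. Put $\nu=\sqrt{\gamma\kappa/\rho_1}\,\mu$, and take as unknown $U=(X,w)$, where
\begin{equation}\label{var}
X=(v,p,z,q)=\big(\sqrt{\rho_1}\,u_t,\ \sqrt{k_1}\,(u_x+y),\ \sqrt{\rho_2}\,y_t,\ \sqrt{k_2}\,y_x\big),
\qquad w=\sqrt{\gamma\kappa}\,\omega .
\end{equation}
The energy is $E(t)=\frac12\|U(t)\|^2$. The system becomes $U_t=\A U$ in $\HH=L^2(0,1)^4\times L^2(\R)$, with
\[
\A U=\big(LX,\ -(\xi^2+\eta)w+v(1)\nu\big),\qquad
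LX=(ap_x,\ av_x+cz,\ bq_x-cp,\ bz_x).
\]
The domain $D(\A)$ consists of all $U\in\HH$ such that $X\in H^1(0,1)^4$, the functions $\xi w$ and $(\xi^2+\eta)w-v(1)\nu$ belong to $L^2(\R)$, and
\begin{equation}\label{dom}
v(0)=q(0)=q(1)=0,\qquad ap(1)+\int_\R\nu w\,d\xi=0 .
\end{equation}
The integral converges because $\nu^2/(\xi^2+\eta)\in L^1(\R)$. For $X$ and $\tilde X=(\tilde v,\tilde p,\tilde z,\tilde q)$ in $H^1(0,1)^4$, integration by parts gives
\begin{equation}\label{green}
\langle LX,\tilde X\rangle+\langle X,L\tilde X\rangle
=\Big[a\big(p\overline{\tilde v}+v\overline{\tilde p}\big)+b\big(q\overline{\tilde z}+z\overline{\tilde q}\big)\Big]_0^1 .
\end{equation}
Taking $\tilde X=X$ and using \eqref{dom}, we find
\begin{equation}\label{diss}
-\operatorname{Re}\langle\A U,U\rangle=\DD:=\int_\R(\xi^2+\eta)|w|^2d\xi,\qquad U\in D(\A).
\end{equation}

\begin{prop}\label{wp}
The operator $\A$ generates a $C_0$-semigroup of contractions on $\HH$. If $\operatorname{Re}s\ge0$ and $s-\A$ is injective, then $s\in\rho(\A)$.
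\end{prop}

\begin{proof}
Let $\operatorname{Re}s\geq 0$ and consider $(s-\A)U=(f,g)\in\HH$. The second component reads
\begin{equation}\label{w}
(s+\xi^2+\eta)\,w=g+v(1)\nu .
\end{equation}
For any value of $v(1)$, it defines a function $w$ with the integrability required in $D(\A)$. The first component is a linear differential system in $x$, whose $H^1$ solutions are parametrized by $X(0)\in\mathbb C^4$. Thus \eqref{dom} is a system of four linear equations for $X(0)$, with a matrix independent of $(f,g)$. If $s-\A$ is injective, this matrix is invertible and $s-\A$ is onto. By \eqref{diss}, this applies to $s=1$. Hence $\A$ is m-dissipative and generates a contraction semigroup \cite[Chapter 1, Theorems 4.3 and 4.6]{Pa}. In particular $\A$ is closed, so $s\in\rho(\A)$ whenever $s-\A$ is bijective.
\end{proof}

\begin{defi}
An exponent $\tau>0$ is \emph{admissible} if there is $C>0$ such that the solution $U(t)=e^{t\A}U_0$ satisfies
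\[
E(t)\le\frac{C}{t^{\tau}}\|U_0\|_{D(\A)}^2,\qquad\forall\,t>0,\quad\forall\,U_0\in D(\A).
\]
It is \emph{optimal} if, in addition, no larger exponent is admissible.
\end{defi}

\noindent If $\tau$ is not admissible, the uniform boundedness principle gives a single $U_0\in D(\A)$ for which $t^\tau E(t)$ is unbounded.

\begin{rk}
In \cite{ACGW} the state is $(u,u_t,y,y_t,\omega)$, with $u(0)=0$ and $\int_0^1y\,dx=0$. The map \eqref{var} is an isometry of that energy space onto $\HH$. It carries the operator of \cite{ACGW} to the restriction of $\A$ to the hyperplane $D_0=\{U\in D(\A):\int_0^1z\,dx=0\}$. We omit this constraint because the flow does not preserve it: $\frac d{dt}\int_0^1z\,dx=-c\int_0^1p\,dx$. The choice does not affect the results. Decay estimates on $D(\A)$ restrict to $D_0$. Conversely, choose $U_0\in D_0$ and $t_0>0$ with $e^{t_0\A}U_0\notin D_0$. Then $D(\A)=D_0\oplus\mathbb C\,e^{t_0\A}U_0$, so an exponent valid for all data in $D_0$ is admissible.
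\end{rk}

\subsection{Strong stability}\label{s-strong}
From now on we assume \eqref{A1}. The dispersion relation between a frequency $\lambda$ and a wave number $r$ is
\begin{equation}\label{disp}
(\lambda^2-a^2r^2)(\lambda^2-b^2r^2)=c^2\lambda^2 .
\end{equation}

\begin{thm}\label{strong}
We have $i\R\subset\rho(\A)$.
\end{thm}

\noindent By the theorem of Arendt and Batty \cite{AB}, it follows that $E(t)\to0$ for all $U_0\in\HH$. Condition \eqref{A1} enters only through the next lemma.

\begin{lem}\label{simple}
For real $\lambda\ne0$, Equation \eqref{disp} has at most one root $r$ in $\{0,\pi,2\pi,\dots\}$.
\end{lem}

\begin{proof}
Suppose that there are two, with squares $s_1=m_1^2\pi^2$ and $s_2=m_2^2\pi^2$. As \eqref{disp} is quadratic in $r^2$, we have $a^2b^2(s_1+s_2)=(a^2+b^2)\lambda^2$ and $a^2b^2s_1s_2=\lambda^2(\lambda^2-c^2)$. Therefore
\[
c^2=\frac{a^2b^2(s_1+s_2)}{a^2+b^2}-\frac{(a^2+b^2)s_1s_2}{s_1+s_2}
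=\frac{(b^2s_1-a^2s_2)(a^2s_1-b^2s_2)}{(a^2+b^2)(s_1+s_2)},
\]
which \eqref{A1} excludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
By Proposition \ref{wp}, it suffices to show that $\A U=i\lambda U$ with $\lambda\in\R$ implies $U=0$. From \eqref{diss} we get $w=0$, and then $v(1)=p(1)=0$ by \eqref{w} and \eqref{dom}.

\noindent\textbf{Case 1.} $\lambda=0$. The equation $LX=0$ shows first that $p$ is constant, so $p=0$. Then $q$ and $z$ are constant and $av=-czx$. The conditions $q(1)=v(1)=0$ give $X=0$.

\noindent\textbf{Case 2.} $\lambda\neq0$. For $r\in\{0,\pi,2\pi,\dots\}$, let $V,Q$ be the integrals of $v,q$ against $\sin rx$, and let $P,Z$ be the integrals of $p,z$ against $\cos rx$. Since $v$ and $q$ vanish at both ends, $LX=i\lambda X$ gives
\[
i\lambda V=-arP,\qquad i\lambda P=arV+cZ,\qquad i\lambda Z=brQ-cP,\qquad i\lambda Q=-brZ .
\]
Hence $i(\lambda^2-a^2r^2)P=c\lambda Z$ and $i(\lambda^2-b^2r^2)Z=-c\lambda P$, so $P=0$ unless \eqref{disp} holds. By Lemma \ref{simple}, the cosine series of $p$ has at most one term. As $p(1)=0$, we get $p=0$. The equation $LX=i\lambda X$ now gives $v=0$, $z=0$ and $q=0$ in turn.
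\end{proof}

\noindent We put $R(\lambda)=\|(i\lambda-\A)^{-1}\|_{\mathcal L(\HH)}$. This function is even, because $\A$ commutes with complex conjugation. It is therefore enough to study it for large positive $\lambda$.

\subsection{Standing waves and a priori estimates}\label{s-waves}
For large $\lambda$, Equation \eqref{disp} has two distinct positive roots $r_1(\lambda)$ and $r_2(\lambda)$, which we now describe. We set $\theta_j=(\lambda^2-a^2r_j^2)/(c\lambda)$.

\noindent\textbf{Case 1.} $a=b$. Then $ar_1=\sqrt{\lambda^2-c\lambda}$ and $ar_2=\sqrt{\lambda^2+c\lambda}$. Thus $\theta_1=1$, $\theta_2=-1$ and, since $c/a=\sqrt{k_1/k_2}$,
\begin{equation}\label{exp1}
r_2-r_1=\sqrt{\frac{k_1}{k_2}}+\frac{c^3}{8a\lambda^2}+O(\lambda^{-4}).
\end{equation}

\noindent\textbf{Case 2.} $a\ne b$. In the variable $s=r^2/\lambda^2$, Equation \eqref{disp} reads $(1-a^2s)(1-b^2s)=c^2\lambda^{-2}$. At $\lambda^{-2}=0$ its roots $a^{-2}$ and $b^{-2}$ are simple, so they depend analytically on $\lambda^{-2}$, and
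\begin{equation}\label{exp2}
r_1=\frac\lambda a-\frac{ac^2}{2(a^2-b^2)\lambda}+O(\lambda^{-3}),\qquad
r_2=\frac\lambda b+\frac{bc^2}{2(a^2-b^2)\lambda}+O(\lambda^{-3}).
\end{equation}
It follows that $\theta_1\sim\frac{a^2c}{(a^2-b^2)\lambda}$ and $\theta_2\sim-\frac{(a^2-b^2)\lambda}{b^2c}$.

Put $\chi=0$ if $a=b$, and $\chi=1$ if $a\ne b$. In both cases $r_j/\lambda$ is a positive analytic function of $1/\lambda$ near $0$. For large $\lambda$ we therefore have
\begin{equation}\label{facts}
r_j\asymp\lambda,\qquad \frac{dr_j}{d\lambda}\asymp1,\qquad
\theta_1\theta_2<0,\qquad|\theta_2|\asymp|\theta_1|^{-1}\asymp\lambda^\chi .
\end{equation}
For large integers $m$, define $\lambda_m\asymp m$ by $r_1(\lambda_m)=m\pi$, and set
\begin{equation}\label{Mm}
d_m=|\sin r_2(\lambda_m)|,\qquad M_m=\frac{m^{1-\alpha+2\chi}}{d_m^2}.
\end{equation}
Lemma \ref{simple} shows that $d_m>0$. We shall compare the resolvent with $M_m$.

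The standing waves are
\[
X_j(x)=\Big(\frac{iar_j}\lambda\sin r_jx,\ \ \cos r_jx,\ \ i\theta_j\cos r_jx,\ \ -\frac{br_j\theta_j}\lambda\sin r_jx\Big),\qquad j=1,2 .
\]
By \eqref{disp} we have $\theta_j(\lambda^2-b^2r_j^2)=c\lambda$, and substitution gives $LX_j=i\lambda X_j$. Now consider the resolvent equation
\begin{equation}\label{res}
(i\lambda-\A)U=F=(f,g),\qquad U=(X,w)\in D(\A).
\end{equation}
If $\tilde X$ is a linear combination of $X_1$ and $X_2$, then $\tilde v(0)=\tilde q(0)=0$. Since $LX=i\lambda X-f$, Formula \eqref{green} becomes
\begin{equation}\label{test}
a\,p(1)\overline{\tilde v(1)}+a\,v(1)\overline{\tilde p(1)}+b\,z(1)\overline{\tilde q(1)}=-\langle f,\tilde X\rangle .
\end{equation}
Both resolvent bounds come from this identity and the next two lemmas.

\begin{lem}\label{side}
If $\lambda\in\R$, $X\in H^1(0,1)^4$ and $i\lambda X-LX=f$, then $|X(x)|\lesssim|X(x')|+\|f\|$ for all $x,x'\in[0,1]$.
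\end{lem}

\begin{proof}
Solving for the derivatives, we get $|X_x-i\lambda SX|\lesssim|X|+|f|$, where $SX=(p/a,\,v/a,\,q/b,\,z/b)$. The matrix $S$ is real and symmetric. Hence $W=e^{-i\lambda xS}X$ satisfies $|W|=|X|$ and $|W_x|\lesssim|W|+|f|$, and Gronwall's lemma applies.
\end{proof}

\begin{lem}\label{traces}
If $\lambda\ge1$ and \eqref{res} holds, then
\begin{equation}\label{tr1}
\DD\le\|F\|\,\|U\|,\qquad \|w\|^2+|p(1)|^2\lesssim\DD,\qquad |v(1)|^2\lesssim\lambda^{1-\alpha}\DD+\|g\|^2 .
\end{equation}
If moreover $g=0$, then
\begin{equation}\label{tr2}
|p(1)|^2\lesssim\lambda^{\alpha-1}\DD .
\end{equation}
\end{lem}

\begin{proof}
The first estimate follows from \eqref{diss}. The second follows from $\eta>0$, \eqref{dom} and the Cauchy--Schwarz inequality. For the third, take the $L^2$ norm of \eqref{w}, with $s=i\lambda$, over $\sqrt\lambda\le\xi\le2\sqrt\lambda$. On this interval $\int\nu^2d\xi\asymp\lambda^\alpha$ and $|i\lambda+\xi^2+\eta|^2\lesssim\lambda(\xi^2+\eta)$, so $\lambda^\alpha|v(1)|^2\lesssim\lambda\DD+\|g\|^2$. Finally, if $g=0$, then \eqref{dom}, \eqref{w} and the substitution $\xi=\sqrt\lambda\,\xi'$ give
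\[
|p(1)|\lesssim|v(1)|\int_\R\frac{|\xi|^{2\alpha-1}}{\lambda+\xi^2}\,d\xi\lesssim\lambda^{\alpha-1}|v(1)| .
\]
Together with the third estimate, this is \eqref{tr2}.
\end{proof}

\subsection{Lack of exponential stability}\label{s-lack}
The following lower bound shows that $R$ is unbounded, so the semigroup is not exponentially stable. It will also give all the optimality statements.

\begin{prop}\label{lower}
There is $d_*>0$ with the following property. For every large $m$, there is $\lambda\asymp m$ such that $R(\lambda)\gtrsim m^{1-\alpha}$. If $a=b$ or $d_m\le d_*$, this $\lambda$ satisfies $R(\lambda)\gtrsim M_m$.
\end{prop}

\begin{proof}
\textbf{Step 1. Choice of $\lambda$.} Choose $\lambda^*$ such that $r_2(\lambda^*)$ is a multiple of $\pi$ nearest to $r_2(\lambda_m)$. By \eqref{facts}, $0<|\lambda^*-\lambda_m|\lesssim d_m$. The closed interval with endpoints $\lambda_m$ and $\lambda^*$ contains two consecutive zeros of $\sin r_1\sin r_2$. Between them, consider the continuous function
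\[
\Phi(\lambda)=\frac{\cot r_1}{\theta_1r_1}-\frac{\cot r_2}{\theta_2r_2}.
\]
The two cotangents have coefficients of the same sign, and $r_1,r_2$ are increasing. So $\Phi$ has infinite limits of opposite signs at the two ends, and it vanishes at some $\lambda$ in between. For this $\lambda$,
\begin{equation}\label{close}
\lambda\asymp m,\qquad |\sin r_1|\lesssim|\lambda-\lambda_m|\lesssim d_m .
\end{equation}

\noindent\textbf{Step 2. The estimate.} Let
\[
\tilde X=\frac{X_1}{\theta_1r_1\sin r_1}-\frac{X_2}{\theta_2r_2\sin r_2}.
\]
Using $\Phi(\lambda)=0$, we find
\[
\tilde p(1)=\tilde q(1)=0,\qquad
\tilde v(1)=\frac{ia(\theta_2-\theta_1)}{\lambda\theta_1\theta_2}\ne0,\qquad
\tilde z(1)=-\frac{\lambda\theta_2\cot r_1}{ar_1}\,\tilde v(1).
\]
Let $U$ solve \eqref{res} with $F=(\tilde X,0)$. Then \eqref{test}, \eqref{tr2} and the bound $\DD\le R(\lambda)\|\tilde X\|^2$ give
\[
\|\tilde X\|^4=a^2|p(1)|^2|\tilde v(1)|^2\lesssim\lambda^{\alpha-1}R(\lambda)\,\|\tilde X\|^2\,|\tilde v(1)|^2 .
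\]
By Lemma \ref{side}, $\|\tilde X\|\gtrsim|\tilde X(1)|$. Hence
\[
R(\lambda)\gtrsim\lambda^{1-\alpha}\frac{|\tilde X(1)|^2}{|\tilde v(1)|^2}
\asymp\lambda^{1-\alpha}\big(1+\lambda^{2\chi}\cot^2r_1\big),
\]
which proves the first claim. If $a=b$, the last factor equals $1/\sin^2r_1$, and this is $\gtrsim d_m^{-2}$ by \eqref{close}. If $d_m$ is small enough, then \eqref{close} gives $\cot^2r_1\gtrsim d_m^{-2}$. In either case $R(\lambda)\gtrsim M_m$.
\end{proof}

\subsection{Polynomial stability}\label{s-poly}
We pass from the resolvent to the energy by the following known result. Its second part is needed only for the last assertion of Theorem \ref{different}.

\begin{thm}\label{BT}
Let $\A$ generate a bounded $C_0$-semigroup on a Hilbert space, with $i\R\subset\rho(\A)$, and let $\ell,\beta>0$.
\begin{enumerate}
\item[1.] {\rm(Borichev and Tomilov \cite[Theorem 2.4]{BT}.)} We have $\|(i\lambda-\A)^{-1}\|=O(|\lambda|^\ell)$ as $|\lambda|\to\infty$ if and only if $\|e^{t\A}\A^{-1}\|=O(t^{-1/\ell})$ as $t\to\infty$.
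\item[2.] {\rm(A case of Rozendaal, Seifert and Stahn \cite[Theorem 3.2]{RSS}.)} If $\|(i\lambda-\A)^{-1}\|=O(|\lambda|^\ell\ln^\beta|\lambda|)$, then $\|e^{t\A}\A^{-1}\|=O\big((t^{-1}\ln^\beta t)^{1/\ell}\big)$.
\end{enumerate}
\end{thm}

\noindent Thus $\tau$ is admissible if and only if $R(\lambda)=O(\lambda^{2/\tau})$ as $\lambda\to+\infty$. We can now state the two main theorems.

\begin{thm}\label{equal}
Assume \eqref{A1} and $\frac{\rho_1}{k_1}=\frac{\rho_2}{k_2}$. Then there is $C>0$ such that
\[
E(t)\le\frac C{t^{\tau}}\|U_0\|^2_{D(\A)},\qquad
\tau=\begin{cases}
\frac2{1-\alpha},&\text{if }\sqrt{k_1/k_2}\notin\pi\N,\\[3pt]
\frac2{5-\alpha},&\text{if }\sqrt{k_1/k_2}\in\pi\N,
\end{cases}
\]
for all $t>0$ and $U_0\in D(\A)$. In both cases the exponent is optimal.
\end{thm}

\begin{thm}\label{different}
Assume \eqref{A1} and $\frac{\rho_1}{k_1}\neq\frac{\rho_2}{k_2}$. Put
\[
\zeta=\frac ab,\qquad K=\frac{\rho_1}{\rho_2}\,\frac{\zeta(\zeta^2+1)}{2\pi^2(\zeta^2-1)},\qquad
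\varepsilon_m=\min_{n\in\Z}|m(\zeta m-n)+K| .
\]
\begin{enumerate}
\item[1.] The exponent $\frac2{5-\alpha}$ is admissible if and only if $\liminf_{m\to\infty}\varepsilon_m>0$. A larger exponent is never admissible.
\item[2.] If $\zeta$ is rational, then $\frac2{5-\alpha}$ is admissible and optimal.
\item[3.] There is a null set $\mathcal N\subset\R$, independent of all the coefficients, such that $\frac2{5-\alpha}$ is not admissible when $\zeta\notin\mathcal N$.
\item[4.] Fix $\rho_1/\rho_2$ and $\beta>2$. For almost every $\zeta$, there is $C>0$ such that
\[
E(t)\le C\Big(\frac{\ln^\beta t}{t}\Big)^{\frac2{5-\alpha}}\|U_0\|_{D(\A)}^2,\qquad\forall\,t\ge2,\quad\forall\,U_0\in D(\A).
\]
\end{enumerate}
\end{thm}

\noindent The remaining ingredient is the upper bound that matches Proposition \ref{lower}.

\begin{prop}\label{upper}
Let $\lambda$ be large, and let $m$ be an integer nearest to $r_1(\lambda)/\pi$. Then $m\asymp\lambda$ and $R(\lambda)\lesssim M_m$.
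\end{prop}

\begin{proof}
Let $U$ solve \eqref{res}, and put $B=|v(1)|+|p(1)|+\|F\|$. We have $|X_j(x)|\lesssim1+|\theta_j|$, and the last component of $X_j(1)$ has modulus $\asymp|\theta_j\sin r_j|$. So \eqref{test} with $\tilde X=X_j$ gives
\[
|z(1)|\,|\sin r_j|\lesssim\big(1+|\theta_j|^{-1}\big)B\lesssim\lambda^\chi B,\qquad j=1,2 .
\]
By \eqref{facts}, $m\asymp\lambda$ and $|r_2(\lambda)-r_2(\lambda_m)|\lesssim|r_1(\lambda)-m\pi|\lesssim|\sin r_1|$. Hence $d_m\lesssim|\sin r_1|+|\sin r_2|$, and
\[
|z(1)|\lesssim m^\chi d_m^{-1}B .
\]
Since $q(1)=0$, the same bound holds for $|X(1)|$, and then for $\|X\|$ by Lemma \ref{side}. Now \eqref{tr1} yields
\[
\|U\|^2\lesssim m^{2\chi}d_m^{-2}B^2+\DD\lesssim M_m\big(\|F\|\,\|U\|+\|F\|^2\big).
\]
As $M_m\ge1$, we conclude that $\|U\|\lesssim M_m\|F\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equal}]
Here $\chi=0$ and $d_m=|\sin(r_2(\lambda_m)-r_1(\lambda_m))|$. By \eqref{exp1}, $d_m\asymp1$ if $\sqrt{k_1/k_2}\notin\pi\N$, and $d_m\asymp m^{-2}$ otherwise. In both cases $M_m\asymp m^{2/\tau}$. Proposition \ref{upper} gives $R(\lambda)=O(\lambda^{2/\tau})$, and Proposition \ref{lower} gives $R(\lambda)\gtrsim\lambda^{2/\tau}$ along a sequence $\lambda\to\infty$. By Theorem \ref{BT}, $\tau$ is admissible and optimal.
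\end{proof}

\begin{proof}[Proof of Theorem \ref{different}]
We shall use Dirichlet's theorem in the following form: for every real $\zeta$,
\begin{equation}\label{dir}
|\zeta-n/m|\le m^{-2}\quad\text{for pairs of integers $(m,n)$ with $m$ arbitrarily large.}
\end{equation}
For rational $\zeta$, one takes for $m$ the multiples of the denominator.

\noindent\textbf{1.} By \eqref{exp2}, $r_2(\lambda_m)=\pi(\zeta m+K/m)+O(m^{-3})$. Since $\varepsilon_m=m\operatorname{dist}(\zeta m+K/m,\Z)$ and $\chi=1$, we get
\begin{equation}\label{eps}
2\varepsilon_m-O(m^{-2})\le md_m\le\pi\varepsilon_m+O(m^{-2}),\qquad M_m=\frac{m^{5-\alpha}}{(md_m)^{2}} .
\end{equation}
By \eqref{dir}, $\liminf\varepsilon_m\le1+|K|$. Along a subsequence that realizes this lower limit we have $d_m\to0$, so Proposition \ref{lower} gives the lower bound $M_m$ there. Together with Proposition \ref{upper}, this shows that
\[
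\limsup_{\lambda\to+\infty}\frac{R(\lambda)}{\lambda^{5-\alpha}}\asymp\Big(\liminf_{m\to\infty}\varepsilon_m\Big)^{-2}\in(0,+\infty].
\]
The assertion follows from Theorem \ref{BT}.

\noindent\textbf{2.} If $\zeta$ is rational with denominator $k$, then $m(\zeta m-n)$ is either zero or at least $m/k$ in modulus. So $\varepsilon_m\ge|K|>0$ for large $m$, and the first assertion applies.

\noindent\textbf{3.} For an open interval $I\neq\emptyset$ with rational endpoints and an integer $m_0\ge1$, consider the closed set
\[
G=\{\zeta\in\R:\ m(\zeta m-n)\notin I\ \text{ for all integers }m\ge m_0\text{ and }n\}.
\]
Let $\zeta\in\R$, and let $(m,n)$ be as in \eqref{dir} with $m\ge m_0$. The interval $n/m+m^{-2}I$ is disjoint from $G$, has length $|I|m^{-2}$, and lies within distance $(1+\sup_{x\in I}|x|)m^{-2}$ of $\zeta$. So $G$ has no point of density, and it is a null set by Lebesgue's density theorem. Let $\mathcal N$ be the union of these countably many sets $G$. If $\zeta\notin\mathcal N$, then $m(\zeta m-n)$ enters every neighborhood of $-K$ with $m$ arbitrarily large. Thus $\liminf\varepsilon_m=0$, and the first assertion applies.

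\noindent\textbf{4.} Now $K$ is a smooth function of $\zeta$ alone. Let $J\subset(0,\infty)\setminus\{1\}$ be a compact interval. For large $m$, the derivative of $\zeta\mapsto\zeta m+K(\zeta)/m$ lies between $m/2$ and $2m$ on $J$. Hence the set $\{\zeta\in J:\varepsilon_m<(\ln m)^{-\beta/2}\}$ consists of $O(m)$ intervals, each of length $O(m^{-2}(\ln m)^{-\beta/2})$. The measures of these sets are summable because $\beta>2$. By the Borel--Cantelli lemma, for almost every $\zeta$ we have $\varepsilon_m\ge(\ln m)^{-\beta/2}$ for all large $m$. Then \eqref{eps} and Proposition \ref{upper} give $R(\lambda)=O(\lambda^{5-\alpha}\ln^\beta\lambda)$, and the second part of Theorem \ref{BT} gives the estimate.
\end{proof}

\begin{rk}
For fixed $\rho_1/\rho_2$, Condition \eqref{A1} excludes only countably many $\zeta$. Indeed, its failure means that
\[
\frac{\rho_1}{\rho_2}\,\zeta^2(\zeta^2+1)(m_1^2+m_2^2)=\pi^2(m_1^2-\zeta^2m_2^2)(\zeta^2m_1^2-m_2^2)
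\]
for some $(m_1,m_2)\neq(0,0)$, and the coefficient of $\zeta^4$ is positive on the left and nonpositive on the right. So the third assertion of Theorem \ref{different} does contradict \cite[Theorem 2.19]{ACGW}. The gap is in the proof of \cite[Lemma 2.25]{ACGW}. The argument by contradiction there produces pairs $(m,n)$ with $m(\zeta m-n)\to-K$, in agreement with our criterion. These are then identified with the pairs given by Khintchine's theorem, for which $m(\zeta m-n)\to0$. The two families are different, and for almost every $\zeta$ both exist.
\end{rk}

\end{document}
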